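\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,geometry,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{\bf Yukawa couplings for oblique fluxes and\\
three-generation models in magnetized $T^6/\Z_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero modes on magnetized $T^{2g}$ for arbitrary nondegenerate
$(1,1)$ fluxes, flat K\"ahler metrics and Wilson lines.
First, we write the normalized Yukawa coupling as a single Riemann theta
constant times an explicit factor, without assuming that any matrices commute.
Second, we prove that on $T^6$ the shape of the metric enters only through a
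flavor-universal factor $\kappa\le1$, which equals one exactly when the fluxes
commute.
We then classify the three-generation fluxes on $T^6/\Z_7$ and $T^6/\Z_{12}$
for all chiralities and Scherk--Schwarz phases.
Supersymmetric three-generation models exist on $T^6/\Z_7$, where an earlier
analysis found none. Their number of Higgs multiplets is $3$, $4$ or at least
$26$. Exactly four models have three, and all four have non-vanishing Yukawa
couplings.
Lastly, the three-generation fluxes on $T^6/\Z_{12}$ fall into $46$ types.
\end{abstract}

\tableofcontents

\section{Introduction}

Magnetic fluxes on a torus turn higher-dimensional super Yang--Mills (SYM)
theory into a four-dimensional (4D) chiral theory \cite{Bachas,CIM}.
The fluxes fix the number of generations, and overlaps of the zero modes fix
the Yukawa couplings. An orbifold projection removes adjoint matter and changes
the generation number \cite{AKO}.
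Both quantities are well understood on products of two-tori, but much less so
on non-factorizable tori.

Yukawa couplings for oblique, that is non-commuting, fluxes were studied in
Ref.~\cite{AKP}, where the result for mixed chiralities was left as an integral.
Ref.~\cite{DMPT} obtained a linear combination of theta functions when the flux
components $p_{xx}$ and $p_{yy}$ vanish, and left open whether theta functions
suffice otherwise.
Jeric, Kobayashi, Nasu and Takada \cite{JKNT} constructed wave functions of
all chiralities and evaluated their overlap as a finite sum of theta constants.
That formula assumes $p_{xx}=p_{yy}=0$, symmetric flux matrices $N$ and complex
structure $\Omega$, and
\begin{align}\label{old}
[N_L,N_R]=[N,\Omega]=[\Omega,\bar\Omega]=0 .
\end{align}
In general one expects a holomorphic theta function, as in mirror symmetry for
tori \cite{Fukaya}, dressed by matter K\"ahler metrics \cite{BBLMR,DLMP}.

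Zero modes on the non-factorizable orbifolds $T^6/\Z_7$ and $T^6/\Z_{12}$ were
counted in Ref.~\cite{KKNTU} for the chirality $(+,+,+)$.
Three-generation models with supersymmetry (SUSY) were found there on
$T^6/\Z_{12}$ but not on $T^6/\Z_7$.
Ref.~\cite{JKNT} added four three-generation fluxes of other chiralities on
$T^6/\Z_{12}$, and asked for a comparison with the index theorem.
Fixed point theorems were applied to magnetized $T^2/\Z_N$ and $T^4/\Z_N$ in
Ref.~\cite{AT}. The $\Z_7$ torus is the Jacobian of Klein's quartic, and the
positive multiples of its principal flux were treated in Refs.~\cite{Moreno,MM}.

Our purpose is to remove the restrictions in both problems.
We obtain the normalized Yukawa coupling, including its spinor factor, for all
nondegenerate fluxes that obey the $F$-term condition, and we prove a sharp
bound on its dependence on the metric.
For three given fluxes on $T^6$, the SUSY metrics form a seven-dimensional
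family, and the fluxes commute only along one ray of it.
On the two orbifolds we replace lists of examples by complete classifications.
In particular, we find the missing SUSY models on $T^6/\Z_7$ and determine all
those with the smallest Higgs sector.

Section \ref{s2} sets up the model.
Section \ref{s3} gives the wave functions and solves the $D$-term condition.
The Yukawa couplings are calculated in section \ref{s4}, and the orbifolds are
treated in section \ref{s5}. We conclude in section \ref{s6}.
Appendices \ref{aA}, \ref{aB} and \ref{aC} contain the proofs for the torus,
and Appendices \ref{aD} and \ref{aE} those for the orbifolds.

\section{Magnetized $T^{2g}$ model}\label{s2}

\subsection{Dirac operator}

Let $T^{2g}=\mathbb C^g/\Lambda$ carry the metric $ds^2=dz^TG\,d\bar z$, where
$G$ is any positive Hermitian matrix.
A constant flux obeying the $F$-term condition is a Hermitian form $H$ whose
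imaginary part $E$ is integer on $\Lambda$.
Throughout, $H$ is nondegenerate, and $q$ is its number of negative eigenvalues.

We identify spinor components having $r$ minus signs with $(0,r)$-forms.
The Dirac operator is then proportional to $\bar\partial+\bar\partial^\dagger$.
We use the following standard theorem \cite[Chapter 3]{BL}: all zero modes are
$(0,q)$-forms, and their number is $|\mathrm{Pf}\,E|$.

\subsection{Magnetic fluxes and boundary conditions}\label{s22}

A Yukawa coupling involves the left-handed, right-handed and Higgs sectors,
which we label by $a=1,2,3$. It is the integral of the wedge product of three
zero modes. Gauge invariance and the form degree require
\begin{align}\label{triple}
H_1+H_2+H_3=0,\qquad q_1+q_2+q_3=g .
\end{align}
The case $g=3$, $q_a=1$ gives the superpotential of 10D SYM theory \cite{AGW}.
The modes of chirality $(\underline{+,-,-})$ are the conjugates of these modes.

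Eq.~\eqref{triple} has two consequences, which are proved in Appendix \ref{aA}.
\begin{itemize}
\item[(i)] \emph{There is a unique decomposition
$\mathbb C^g=V_1\oplus V_2\oplus V_3$, orthogonal for all three forms, such that
$H_a$ is negative on $V_a$ and positive on the other two summands.
Some basis adapted to it makes all three forms diagonal.}
\item[(ii)] \emph{There is a lattice basis with coordinates $z=x+\Omega y$,
$\det\im\Omega\ne0$, in which $p_{xx}=0$ for all three fluxes.}
\end{itemize}
The $V_a$ need not be orthogonal for $G$, and $\Omega$ need not be symmetric.

We work in the basis (ii). Each flux then reads
\begin{align}\label{flux}
F=\pi S_{ij}\,i\,dz^i\wedge d\bar z^j,\qquad
S=N^T(\im\Omega)^{-1}=S^T,\qquad P\equiv N\Omega-(N\Omega)^T ,
\end{align}
with integer matrices $N$ and $P$, and $|\mathrm{Pf}\,E|=|\det N|$.
The matrix $P$ measures $p_{yy}$.
We put $u=\im z$ and use the holomorphic gauge, in which the pointwise norm of
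a wave function is $|\psi|^2e^{-2\pi u^TSu}$.
For $m,n\in\Z^g$ the boundary conditions are
\begin{align}\label{bc}
\begin{aligned}
&\psi(z+m)=e^{2\pi i\alpha\cdot m}\psi(z),\qquad
\psi(z+\Omega n)=e_n(z)\psi(z),\\
&e_n(z)=(-1)^{\langle n\rangle}
e^{-\pi i n^TN\Omega n-2\pi i n^TNz-2\pi i\beta\cdot n},\qquad
\langle n\rangle=\sum_{i<j}P_{ij}n_in_j .
\end{aligned}
\end{align}
The sign ensures $e_{n+n'}(z)=e_n(z+\Omega n')e_{n'}(z)$.
The real vectors $\alpha,\beta$ are the Wilson lines, or equivalently the
Scherk--Schwarz (SS) phases.
Each of $N_a,P_a,\alpha_a,\beta_a$ sums to zero over the three sectors.

\section{Wave functions with arbitrary chirality}\label{s3}

\subsection{Solutions of the Dirac equation}

Consider the left eigenvectors of $G^{-1}S$ with negative eigenvalues.
Let the rows $\xi^1,\dots,\xi^q$ of a matrix $\xi$ be a basis of their span,
normalized by
\begin{align}\label{xi}
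\xi S^{-1}\xi^T=-\mathbf 1_q .
\end{align}
This condition uses the transpose even when $\xi$ is complex. We define
\begin{align}
\tau(v)=e^{-2\pi(\xi v)^T(\xi v)}\,
(\xi^1\cdot d\bar z)\wedge\dots\wedge(\xi^q\cdot d\bar z),\qquad
Z=\prod_{\lambda<0}|\lambda| ,
\end{align}
where $\lambda$ runs over the eigenvalues of $G^{-1}S$.
For representatives $J$ of $\Z^g/N^T\Z^g$, the zero modes are
\begin{align}\label{wave}
\begin{aligned}
&\psi^J=\sum_{n\in\Z^g}e^{\pi i\varphi^J(n)}\,
e^{\pi i c^TN\Omega c+2\pi i c^TNz}\;\tau(u+\im\Omega\,c),\\
&c=c_J+n,\qquad c_J=N^{-T}(J+\alpha),\qquad
\varphi^J(n)=\langle n\rangle+c_J^TPn+2\beta\cdot n .
\end{aligned}
\end{align}
They form an orthogonal basis, with
\begin{align}\label{norm}
\|\psi^J\|^2=\frac{Z\det G}{2^{g/2}|\det S|^{1/2}} .
\end{align}
We prove these statements, and the existence of $\xi$, in Appendix \ref{aB}.
The exponent in Eq.~\eqref{wave} is quadratic in $n$, so Riemann theta functions
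suffice for $p_{yy}\ne0$ as well.
Related harmonic forms appear in Refs.~\cite{Matsushima,AKP,DMPT,JKNT}.
The advantage of the normalization \eqref{xi} is that the metric will drop out
of the triple overlap.

\subsection{The $D$-term SUSY condition}\label{s32}

By (i), a real change of coordinates with determinant $\pm1$ gives
\begin{align}\label{diag}
S_a=\diag(h_{a1},\dots,h_{ag}).
\end{align}
For each $j$, exactly one of $h_{1j},h_{2j},h_{3j}$ is negative, and their sum
is zero.

Take $g=3$ and $q_a=1$, and order the coordinates so that $h_{aa}<0$.
The $D$-term conditions are $\tr(G^{-1}S_a)=\sum_jh_{aj}(G^{-1})_{jj}=0$.
For $\{j,k,l\}=\{1,2,3\}$ the minor
\begin{align}
m_j=h_{kk}h_{ll}-h_{kl}h_{lk}
\end{align}
is positive, because $|h_{kk}|>h_{lk}$ and $|h_{ll}|>h_{kl}$.
The matrix $h$ therefore has rank two, with left kernel $(1,1,1)$, and every
column of its adjugate is $(m_1,m_2,m_3)^T$. The conditions become
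\begin{align}\label{Dterm}
(G^{-1})_{11}:(G^{-1})_{22}:(G^{-1})_{33}=m_1:m_2:m_3 .
\end{align}
Thus \emph{the chirality condition $q_a=1$ already guarantees a SUSY vacuum}.
The off-diagonal entries of $G^{-1}$ are restricted only by positivity, so the
solutions have seven real parameters.
The three matrices $G^{-1}S_a$ commute exactly when the lines $V_a$ are
$G$-orthogonal, that is, on the one ray of solutions where $G$ is diagonal.

\section{Yukawa couplings in magnetized $T^{2g}$ model}\label{s4}

\subsection{Calculation of the couplings}

Write
$\psi_1^I\wedge\psi_2^J\wedge\psi_3^K=f\,d\bar z^1\wedge\dots\wedge d\bar z^g$.
The volume element is $dV=\det G\;d^g(\re z)\,d^gu$, and the total volume is
$\mathrm{Vol}=\det G\,|\det\im\Omega|$.
Up to a constant fixed by the normalization of the gauge generators, the
coupling of canonically normalized fields is
\begin{align}
Y_{IJK}=\frac{g_4\sqrt{\mathrm{Vol}}}{\|\psi_1^I\|\|\psi_2^J\|\|\psi_3^K\|}
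\int dV\,\frac{f}{\sqrt{\det G}} ,
\end{align}
where $g_4$ is the 4D gauge coupling.

We insert the three series \eqref{wave}, with summation variables $n_a$.
The integral over $\re z$ imposes $\sum_aN_a^Tc_a=0$.
By the composition law of the $e_n$, shifting all three $n_a$ by $n$ is the same
as shifting $z$ by $\Omega n$.
We may therefore set $n_3=0$ and integrate $u$ over all of $\mathbb R^g$.

Let $\Xi$ be the $g\times g$ matrix obtained by stacking $\xi_1,\xi_2,\xi_3$.
The wedge product gives the spinor factor $\det\Xi$.
The matrix $2\Xi^T\Xi=\sum_a(S_a+2\xi_a^T\xi_a)$ has positive real part by
Appendix \ref{aB}. For every $b\in\mathbb C^g$ we therefore have
\begin{align}
\det\Xi\int_{\mathbb R^g}d^gu\;e^{-2\pi(\Xi u+b)^T(\Xi u+b)}=\pm2^{-g/2},
\end{align}
with a sign independent of $b$.
The spinor factor thus cancels the Gaussian determinant, and all the $\xi_a$
disappear. With Eq.~\eqref{norm} we obtain
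\begin{align}\label{Y}
\boxed{\;Y_{IJK}=\pm g_4\,
\frac{2^{g/4}\,|\det\im\Omega|^{1/2}\,|\det S_1S_2S_3|^{1/4}}
{(Z_1Z_2Z_3\det G)^{1/2}}\;W_{IJK}\;}
\end{align}
where the sign is common to all flavors and
\begin{align}\label{W}
W_{IJK}=\sum_{N_1^Tn_1+N_2^Tn_2=-I-J-K}
\exp\pi i\Big[\varphi_1^I(n_1)+\varphi_2^J(n_2)
+\sum_{a=1}^3c_a^TN_a\Omega c_a\Big].
\end{align}

This series is a single theta constant.
It is empty unless $I+J+K\in N_1^T\Z^g+N_2^T\Z^g$, which is the selection rule.
Suppose that the rule holds, and let the columns of $C$ be a basis of
$N_1^T\Z^g\cap N_2^T\Z^g$. The terms are then labelled by $\ell\in\Z^g$ through
\begin{align}
N_1^T(c_1-c_3)=-N_2^T(c_2-c_3)=C(\ell+\mathbf a),
\end{align}
where the real vector $\mathbf a$ is fixed by any one term.
Put $\Omega_0=C^T\Omega\,(N_1^{-T}+N_2^{-T})\,C$.
From $\sum_aN_a=0$ and $\sum_aN_a^Tc_a=0$ we get
\begin{align}
\sum_ac_a^TN_a\Omega c_a=(\ell+\mathbf a)^T\Omega_0(\ell+\mathbf a)
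+\sum_ac_3^TP_a(c_a-c_3).
\end{align}
The last sum plus $\varphi_1^I+\varphi_2^J$ is a real polynomial in $\ell$ of
degree at most two, independent of $\Omega$ and $G$. We write it as
$(\ell+\mathbf a)^TR(\ell+\mathbf a)+2\mathbf b\cdot(\ell+\mathbf a)+\varphi_0$
with $R$ symmetric. Then
\begin{align}\label{theta}
W_{IJK}=e^{\pi i\varphi_0}\,
\theta\begin{bmatrix}\mathbf a\\ \mathbf b\end{bmatrix}(0,\Omega_Y),\qquad
\Omega_Y=\tfrac12(\Omega_0+\Omega_0^T)+R .
\end{align}
If all $P_a$ vanish, then $R=0$ and
$\mathbf b=C^T(N_1^{-1}\beta_1-N_2^{-1}\beta_2)$.
The matrix $\im\Omega_Y=C^T(S_1^{-1}+S_2^{-1})C$ is positive, since
$h_{1j}^{-1}+h_{2j}^{-1}=-h_{3j}/(h_{1j}h_{2j})>0$.
In particular, $W_{IJK}$ is holomorphic in $\Omega$ and independent of $G$.

\subsection{Dependence on the metric}

Let $\Delta$ be the product of the absolute values of the $g$ negative numbers
among the $h_{aj}$. In Appendix \ref{aC} we prove that \emph{every $G$ satisfies}
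\begin{align}\label{bound}
\boxed{\;Z_1Z_2Z_3\det G\ \ge\ \Delta ,\;}
\end{align}
\emph{with equality if and only if $V_1,V_2,V_3$ are $G$-orthogonal.}
At fixed $g_4$, and up to a common sign, it follows that
\begin{align}
Y_{IJK}(G)=\kappa(G)\,Y^{(0)}_{IJK},\qquad
\kappa=\Big(\frac{\Delta}{Z_1Z_2Z_3\det G}\Big)^{1/2}\le1 ,
\end{align}
where $Y^{(0)}$ is the coupling for orthogonal $V_a$.
In 10D SYM theory, $\kappa=1$ holds exactly when the fluxes commute.
Making the fluxes oblique through the metric therefore suppresses all couplings
of the triple by one common factor, and leaves their ratios unchanged.

Every value in $(0,1]$ occurs in a SUSY vacuum.
To see this, give $G^{-1}$ the diagonal $(m_1,m_2,m_3)$ and let its $(1,2)$ entry
grow from $0$ to $\sqrt{m_1m_2}$, with the $(1,3)$ and $(2,3)$ entries zero.
Then $\det G\to\infty$, while $\tr(G^{-1}S_a)=0$ gives $Z_a\ge m_3|h_{a3}|$.

For example, take $\Omega=i\mathbf 1_3$ and let the $N_a$ be the three
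permutations of $\diag(-2,1,1)$. If $G^{-1}$ has unit diagonal and $(1,2)$
entry $x$, we find
\begin{align}
\kappa=\frac{4\sqrt{1-x^2}}{1+\sqrt{9-8x^2}} .
\end{align}

\section{Zero mode numbers in magnetized $T^6/\Z_N$}\label{s5}

\subsection{Fixed point formula}\label{s51}

Let $\gamma\in SU(3)$ be the twist and $\zeta=e^{2\pi i/N}$.
In this section we use the symmetric gauge \cite{BL}, in which
\begin{align}
\psi(z+\ell)=\chi(\ell)\,e^{\pi H(z,\ell)+\frac\pi2H(\ell,\ell)}\psi(z),\qquad
\chi(\ell+\ell')=(-1)^{E(\ell,\ell')}\chi(\ell)\chi(\ell')
\end{align}
for $\ell,\ell'\in\Lambda$.
Both $H$ and the SS phase $\chi$ must be invariant under $\gamma$.
Sector $k$ consists of the forms with $\gamma^*\psi=\zeta^k\psi$.
It has $|I_k|$ zero modes, where
\begin{align}\label{Ik}
I_k=\frac1N\sum_{j=0}^{N-1}\zeta^{-jk}\mathcal L_j,\qquad
\mathcal L_j=(-1)^q\tr\,(\gamma^j)^* .
\end{align}
By the holomorphic Lefschetz theorem \cite{AS}, $\mathcal L_j$ is a sum over the
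components of the fixed set of $\gamma^j$.
A point contributes $w/\det(1-\gamma^j)$, where $w$ is the phase by which the
twist acts on the fiber.
A fixed two-torus contributes $w$ times the flux number through it, divided by
the same determinant on its normal space.

For $N=7$ and $N=12$, the group $\Lambda/(1-\gamma)\Lambda$ has order $p=7$ and
$p=3$, respectively. Since $p$ is odd, $1-\gamma$ is invertible modulo $2$.
Each invariant flux thus has exactly one invariant SS phase $\chi_0$ with values
$\pm1$. The other invariant phases differ from it by the $p$ characters of this
group.

Let $\ell_0$ generate the group and put $z_0=(\gamma-1)^{-1}\ell_0$.
The fixed points of $\gamma$ are $rz_0$, with phases
$w_r=\chi(\ell_0)^re^{\pi ir^2E(z_0,\ell_0)}$.
Here $w_r^p=(\pm1)^r$, and $w_p=w_0=1$ selects the upper sign. Hence
\begin{align}\label{weights}
w_r=w_r^{p+1}=e^{2\pi i(Ar^2+sr)/p},\qquad A,s\in\Z_p .
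\end{align}
The coefficient $A$ is linear in the flux. The label $s$ is additive under
products of wave functions and enumerates the SS phases, with $s=0$ for $\chi_0$.

\subsection{Magnetized $T^6/\Z_7$}

\subsubsection{Fluxes and spectrum}

The $SU(7)$ lattice is $\Lambda=\Z[\zeta]$, embedded in $\mathbb C^3$ by
$\zeta\mapsto\gamma=\diag(\zeta,\zeta^2,\zeta^4)$. Let
\begin{align}
\lambda=2\cos\frac{2\pi}7,\qquad \lambda^3+\lambda^2-2\lambda-1=0 .
\end{align}
The invariant integer alternating forms on $\Lambda$ are
\begin{align}
E_\nu(v,v')=\mathrm{Tr}_{\mathbb Q(\zeta)/\mathbb Q}
(\nu\,v\,\overline{v'}/\mathfrak d),\qquad \nu\in\Z[\lambda],
\end{align}
where $\mathfrak d$ is a purely imaginary generator of the different.
The units $-1,\lambda,1+\lambda$ have conjugates with signs $(-,-,-)$, $(+,-,-)$
and $(+,+,-)$.
All sign patterns therefore occur among the units, and every totally positive
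unit is a square.
We choose $\mathfrak d$ so that the flux $\nu=1$ is positive.
The flux $\nu$ is then diagonal, its signs are those of the three conjugates of
$\nu$, and $\mathcal L_0$ is the norm $d\equiv\Nm\nu$.

In terms of Legendre symbols, $\det(1-\gamma^j)=-\leg j7i\sqrt7$ and
$\sum_j\leg j7\zeta^{jx}=\leg x7i\sqrt7$.
Eqs.~\eqref{Ik} and \eqref{weights} give
\begin{align}
I_k=\frac17\Big[d-\sum_{r\in\Z_7}\leg{Ar^2+sr-k}{7}\Big].
\end{align}
For $A\ne0$ the sum is $6\leg A7$ at $k=k_0\equiv-s^2/(4A)$, and $-\leg A7$
otherwise. For $A=0$ it is $0$ if $s\ne0$, and $-7\leg k7$ if $s=0$.
Since $I_k$ is an integer, $d\equiv-\leg A7$ modulo $7$.
For all chiralities we obtain
\begin{align}\label{Z7}
I_k=\begin{cases}
(d\mp1)/7\pm\delta_{k,k_0}& d\equiv\pm1\pmod 7,\\
d/7+\leg k7& 7\mid d,\ s=0,\\
d/7& 7\mid d,\ s\ne0 .
\end{cases}
\end{align}

Thus $|I_k|=3$ requires $|d|\in\{14,15,20,21,22,27,28\}$.
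The cubic equation of $\lambda$ has no root modulo $2$, $3$ or $5$.
These three numbers remain prime in $\Z[\lambda]$, and their exponents in a norm
are multiples of three. Only $|d|=27$ survives.
\emph{Three generations occur on $T^6/\Z_7$ if and only if $\nu$ is three times
a unit and $k=k_0$.} The other six sectors then have four zero modes each.

There is no conflict with Ref.~\cite{KKNTU}, which takes vanishing Wilson lines
and a fixed lattice metric.
If the twist is realized by $\Omega\to-(\Omega+B)^{-1}$ with $\alpha=\beta=0$,
the symmetric $3\times3$ matrix $NB$ must have an even diagonal \cite{JKNT}.
For $\Z_7$ one has $\det B=\pm1$, so $\det N$ is even and the value $27$ is
excluded.

\subsubsection{Three-generation models}

By a three-generation model we mean three sectors with $q_a=1$ and
$\sum\nu_a=\sum s_a=\sum k_a=0$, in which sectors $1$ and $2$ have three zero
modes each.
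Every such model is supersymmetric, because the diagonal solution of
Eq.~\eqref{Dterm} is invariant under the twist.
We identify models that are related by the exchange $1\leftrightarrow2$ or by an
automorphism of the orbifold. These automorphisms are generated by the units of
$\Z[\zeta]$, the map $\zeta\mapsto\zeta^2$, and translations by fixed points.

We have $\nu_{1,2}=3\varepsilon_{1,2}$ with units $\varepsilon_{1,2}$.
Put $t=\varepsilon_2/\varepsilon_1$, so that
\begin{align}
(\nu_1,\nu_2,\nu_3)=3\varepsilon_1\,(1,\ t,\ -1-t).
\end{align}
If $1+t$ is not a unit, its norm is at least $7$ in absolute value.
Eq.~\eqref{Z7} then gives $n_H\ge26$ for the number of Higgs multiplets.
If $1+t$ is a unit, $n_H$ is $3$ or $4$.
In that case $k_3$ differs from the special value $k_0$ of the third sector by
\begin{align}
\frac{s_1^2}{4A_1}+\frac{s_2^2}{4A_2}-\frac{(s_1+s_2)^2}{4(A_1+A_2)}
=\frac{(s_1A_2-s_2A_1)^2}{4A_1A_2(A_1+A_2)} .
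\end{align}
Moving the origin to $rz_0$ sends $s_a$ to $s_a+2rA_a$.
Hence $n_H=3$ exactly when all $s_a$ and $k_a$ can be set to zero.

It remains to find $t$.
By Appendix \ref{aA}, $q_a=1$ forces $t$ to have one conjugate in each of
$(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$.
When $t$ and $1+t$ are units, this gives $\Nm t=1$ and $\Nm(1+t)=-1$.
So $t$ is a root of
\begin{align}\label{shanks}
X^3-mX^2-(m+3)X-1,\qquad m=\mathrm{Tr}\,t\in\Z .
\end{align}
Conversely, this cubic equals $1$ at $X=-1$ and $-1$ at $X=0$, so any of its
roots in $\Z[\lambda]$ has all the required properties.
The condition $q_a=1$ then fixes the signs of the conjugates of $\varepsilon_1$.
This determines $\varepsilon_1$ up to the square of a unit, which an automorphism
removes.
Automorphisms also permute the three roots and preserve $m$, while the exchange
$1\leftrightarrow2$ sends $m$ to $-m-3$.

The models with $n_H=3$ therefore correspond one-to-one to the integers $m\ge-1$
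for which the cubic \eqref{shanks} splits in $\mathbb Q(\lambda)$.
These polynomials are Shanks' simplest cubics \cite{Shanks}, and $m=-1$ is the
equation of $\lambda$ itself.
A theorem of Okazaki, proved in Ref.~\cite{Hoshi}, states that for $m\ge-1$ the
splitting field equals that of $m=-1$ if and only if $m\in\{-1,5,12,1259\}$.

We conclude that \emph{every three-generation model on $T^6/\Z_7$ has $n_H=3$,
$n_H=4$ or $n_H\ge26$, and exactly four models have $n_H=3$.}
They are listed in Table \ref{t7}.
In Appendix \ref{aD} we prove that \emph{the Yukawa couplings of each of the four
do not all vanish}.
With the gauge group $U(4)\times U(2)\times U(2)$, for instance, the bulk chiral
multiplets are three Pati--Salam families and three Higgs bidoublets, with no
adjoint multiplets.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
$m$ & $t$ & $\varepsilon_1$\\\hline\hline
$-1$ & $\lambda$ & $\lambda(1+\lambda)$\\
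$5$ & $\lambda^2+3\lambda+1$ & $\lambda(1+\lambda)$\\
$12$ & $3\lambda^2+6\lambda+1$ & $1+\lambda$\\
$1259$ & $244\lambda^2+549\lambda+196$ & $\lambda(1+\lambda)$\\\hline
\end{tabular}
\caption{All three-generation models on $T^6/\Z_7$ with three Higgs multiplets.}
\label{t7}
\end{table}

\subsection{Magnetized $T^6/\Z_{12}$}

\subsubsection{Fluxes and spectrum}

We use the $E_6$ lattice $\Lambda=\Z^3+\Omega\Z^3$ of Refs.~\cite{KKNTU,JKNT}.
The twist $\gamma=\Omega$ has eigenvalues $(\zeta^{-4},\zeta^{-1},\zeta^5)$, and
\begin{align}\label{N12}
B\equiv-\gamma-\gamma^{-1}=\begin{bmatrix}1&0&1\\0&1&1\\1&1&-1\end{bmatrix},\qquad
N=\begin{bmatrix}n_{11}&n_{12}&n_{13}\\n_{12}&n_{11}&n_{13}\\
n_{13}&n_{13}&n_{11}+n_{12}-2n_{13}\end{bmatrix}.
\end{align}
These $N$ are all the invariant fluxes (Appendix \ref{aE}).
Since we allow SS phases, the integers $n_{ij}$ obey no parity condition.
We define
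\begin{align}
\mu=n_{12}-n_{11},\qquad l=n_{11}+n_{12}-n_{13},\qquad D=3n_{13}^2-l^2 .
\end{align}
The only constraint on $(\mu,l,n_{13})$ is $\mu\equiv D$ modulo $2$.
We have $\det N=\mu D$, and the flux has the signs of
$(\mu,\ \sqrt3n_{13}-l,\ \sqrt3n_{13}+l)$.

The traces calculated in Appendix \ref{aE} give
\begin{align}\label{Z12}
\boxed{\;I_k=\tfrac13\,\mu\,a_k+b_k\,c_k\;}
\end{align}
with the coefficients of Table \ref{tab} and
\begin{align}
c_k=\begin{cases}
-\leg k3& 3\mid\mu,\ s=0,\\
0& 3\mid\mu,\ s\ne0,\\
\leg\mu3\big(\delta_{k\equiv-\mu s^2\,(\mathrm{mod}\,3)}-\frac13\big)& 3\nmid\mu .
\end{cases}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}\hline
$k$ mod $4$ & $0$ & $1,3$ & $2$\\\hline\hline
$4a_k$ for odd $D$ & $D+1$ & $D+1$ & $D-3$\\
$4a_k$ for even $D$ & $D+4$ & $D-2$ & $D$\\\hline
$b_k$ for $3\mid D$ & $1$ & $1$ & $0$\\
$b_k$ for $3\nmid D$ & $0$ & $0$ & $-1$\\\hline
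\end{tabular}
\caption{Coefficients in Eq.~\eqref{Z12}. They satisfy $4a_k\equiv b_k$ modulo $3$.}
\label{tab}
\end{table}

The four fluxes of Ref.~\cite{JKNT} have $(\mu,D)=(18,2)$, $(6,2)$ and, twice,
$(-6,-6)$. For these, Eq.~\eqref{Z12} gives
\begin{align}
\begin{aligned}
(18,2):&\quad[9,0,2,0,9,0,3,0,9,0,4,0],\\
(6,2):&\quad[3,0,0,0,3,0,1,0,3,0,2,0],\\
(-6,-6):&\quad[1,3,3,4,0,5,3,3,2,4,3,5].
\end{aligned}
\end{align}
All four spectra of that paper agree with these lists up to a cyclic shift of
$k$, which is the choice of the overall phase of the twist.
This confirms their consistency with the index theorem.

\subsubsection{Three-generation fluxes}

The sectors $k,k+4,k+8$ share $|\mu a_k|$ zero modes.
If $b_k=0$, they share them equally.
If $b_k\ne0$ and $3\nmid\mu$, the total is not divisible by three and the three
numbers differ by at most one.
If $b_k\ne0$ and $3\mid\mu$, the numbers are consecutive for $s=0$ and equal for
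$s\ne0$.
Three generations therefore occur, for a suitable SS phase, if and only if some
$k$ satisfies
\begin{align}\label{crit}
7\le|\mu a_k|\le11,\qquad\text{or}\qquad
|\mu a_k|\in\{6,12\}\ \text{ and }\ b_k\ne0 .
\end{align}
This requires $-49\le D\le51$ for odd $D$, and $-28\le D\le26$ for even $D$.
By congruences modulo powers of $2,3,5,7$, the nonzero values of $3n_{13}^2-l^2$
in these ranges can only be
\begin{align}
\begin{aligned}
&-49,-37,-33,-25,-13,-9,-1,\ 3,\ 11,\ 23,\ 27,\ 39,\ 47,\\
&-24,-22,-16,-6,-4,\ 2,\ 8,\ 12,\ 18,\ 26 ,
\end{aligned}
\end{align}
and each occurs with $|l|\le7$ and $|n_{13}|\le4$.

Inserting these values into Eq.~\eqref{crit} gives Table \ref{t12}.
\emph{A flux on $T^6/\Z_{12}$ admits three generations if and only if
$(|\mu|,D)$ is one of these $46$ pairs.}
In particular $7\le|\det N|\le144$, and both ends are attained.
The signs of $\mu$ and of $(l,n_{13})$ can always be chosen so that $q=1$.
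Every pair therefore occurs with an invariant metric that solves the $D$-term
condition. The examples of Ref.~\cite{JKNT} realize three of the pairs.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|}\hline
odd $D$ & $|\mu|$ & even $D$ & $|\mu|$\\\hline\hline
$-1,\ 3$ & $7,9,11$ & $-6$ & $4,6$ and $12,14,\dots,24$\\
$-9,\ 11$ & $3,5$ & $2$ & $6$ and $12,14,\dots,24$\\
$-13$ & $3$ & $-4$ & $6,8,10,12$\\
$-37,-33,-25$ & $1$ & $8$ & $4,6$\\
$27,\ 39,\ 47$ & $1$ & $12$ & $2,4$\\
 & & $-24,-22,-16,\ 18$ & $2$\\\hline
\end{tabular}
\caption{All three-generation fluxes on $T^6/\Z_{12}$.}
\label{t12}
\end{table}

\section{Conclusion}\label{s6}

We have calculated the normalized Yukawa couplings on magnetized $T^{2g}$
without the conditions \eqref{old}, and without restrictions on $p_{xx}$,
$p_{yy}$, the flat K\"ahler metric or the Wilson lines.
The flavor structure is one holomorphic theta constant, and the metric
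contributes the factor $\kappa\le1$.
We have also found all three-generation fluxes on $T^6/\Z_7$ and on the $E_6$
orbifold $T^6/\Z_{12}$.
On $T^6/\Z_7$ the smallest number of Higgs multiplets is three, and it is
attained by exactly four SUSY models.

Our analysis concerns the bulk modes of SYM theory with nondegenerate fluxes.
We have not imposed tadpole cancellation, and we have not determined the ranks
or eigenvalues of the mass matrices in the four models.
The latter can be studied by restricting Eq.~\eqref{Y} to the invariant modes.

\appendix

\section{Proof of properties (i) and (ii)}\label{aA}

Both properties belong to the theory of matrix pencils (see
Ref.~\cite{Thompson}), and we give direct proofs.
Define $T$ by $H_2(v,w)=H_1(Tv,w)$.

\begin{proof}[Proof of (i)]
Along $H_1+xH_2$ with $0\le x\le1$, the number of negative eigenvalues rises from
$q_1$ to $g-q_3=q_1+q_2$.
Across a given $x$ it changes by at most the dimension of the kernel, which is
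the eigenspace of $T$ for $-1/x$.
So the eigenspaces of $T$ with eigenvalues in $(-\infty,-1)$ span a space $V_2$
of dimension at least $q_2$.
The paths $H_2+xH_1$ and $H_1+xH_3$ likewise give $V_1$ and $V_3$, with
eigenvalues in $(-1,0)$ and $(0,\infty)$ and dimensions at least $q_1$ and $q_3$.
Since $\sum q_a=g$, these spaces fill $\mathbb C^g$.

Different eigenspaces are orthogonal for all three forms.
On the eigenspace for $t$, the forms are $(1,t,-1-t)H_1$, so they have a common
diagonal basis.
On a basis vector in $V_a$, the sign of $H_a$ is opposite to the other two signs.
Each basis vector thus contributes one or two to $\sum q_a=g$, hence exactly one,
and $H_a$ is the negative form.
Finally, any decomposition as in (i) is $T$-invariant, with the eigenvalues on
its summands in the three intervals above. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of (ii)]
The operator $T$ is rational on $\Lambda$, because
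$E_2(v,w)=E_1(Tv,w)=E_1(v,Tw)$.
Every form $E_1(T^nv,w)$ is alternating.
Let $U\subset\Lambda\otimes\mathbb Q$ be maximal among the $T$-invariant
subspaces on which $E_1$ vanishes.
For $v\in U^\perp$, the space $U+\mathbb Q[T]v$ is another such subspace.
Hence $U=U^\perp$ has dimension $g$, and all three $E_a$ vanish on it.

The complex subspace $U_{\mathbb R}\cap iU_{\mathbb R}$ is $T$-invariant, and
$H_1$ vanishes on it. It is zero, since $H_1$ is definite on each eigenspace of
$T$. A basis of $U\cap\Lambda$ is therefore a complex basis of $\mathbb C^g$, and
we complete it to a basis of $\Lambda$.
In these coordinates $H(v,w)=v^TS\bar w$ with $S$ real.
The matrices $N$ and $P$ are integer because $E(\Omega n,m)=n^TNm$ and
$E(\Omega n,\Omega n')=n^TPn'$.
\end{proof}

\section{Dirac equation and normalization}\label{aB}

\paragraph{Existence of $\xi$.}
If $\eta G^{-1}S=\lambda\eta$, then
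$\eta G^{-1}\eta'^\dagger=\lambda\,\eta S^{-1}\eta'^\dagger$ for every row vector
$\eta'$. The negative left eigenspace therefore has a basis, written as the rows
of a matrix $\eta$, with
\begin{align}\label{eta}
\eta S^{-1}\eta^\dagger=-\mathbf 1_q,\qquad \det(\eta G^{-1}\eta^\dagger)=Z .
\end{align}
By a real change of coordinates, take $S=\diag(-\mathbf 1_q,\mathbf 1_{g-q})$.
The eigenspace is then spanned by the rows of $(\mathbf 1_q,w)$, where the matrix
$w$ has norm less than one. We can take
\begin{align}
\eta=(1-ww^\dagger)^{-1/2}(\mathbf 1_q,w),\qquad
\xi=(1-ww^T)^{-1/2}(\mathbf 1_q,w),
\end{align}
and $\xi$ satisfies Eq.~\eqref{xi}.
Any other choice of $\xi$ changes $\tau$ at most by a sign.

\paragraph{Convergence and boundary conditions.}
Block multiplication gives
\begin{align}\label{cayley}
\hat S\equiv S+2\xi^T\xi=(1+Q)(1-Q)^{-1},\qquad
Q=\begin{bmatrix}0&w\\w^T&0\end{bmatrix}.
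\end{align}
Hence $\re\hat S=(1-Q^\dagger)^{-1}(1-Q^\dagger Q)(1-Q)^{-1}$ is positive.
Taking determinants, we find
\begin{align}\label{cancel}
\Big(\frac{\det\re\hat S}{|\det S|}\Big)^{1/2}
=\frac{\det(1-ww^\dagger)}{|\det(1-ww^T)|}
=\frac{\det(\xi G^{-1}\xi^\dagger)}{Z}.
\end{align}
The outer expressions do not depend on the choice of real coordinates, and we
now return to the original ones.

With $v=u+\im\Omega\,c$, one term of Eq.~\eqref{wave} has the pointwise norm
$\det(\xi G^{-1}\xi^\dagger)\,e^{-2\pi v^T(\re\hat S)v}$.
The series and its derivatives therefore converge locally uniformly.
Its $n$-th term is $e_n(z)^{-1}$ times the $n=0$ term evaluated at $z+\Omega n$.
Together with $N^Tc\in\alpha+\Z^g$, this gives Eq.~\eqref{bc}.

\paragraph{Dirac equation.}
Each term is annihilated by $\bar\partial$, because $\bar\partial$ of its
exponent is a combination of the forms $\xi^r\cdot d\bar z$.
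The operator $\bar\partial^\dagger$ is proportional to
$(G^{-1})_{jk}\,\iota_{\bar j}D_k$, where $\iota_{\bar j}$ removes $d\bar z^j$
and $D_k=\partial_k+2\pi i(Su)_k$.
Since $N^T=S\im\Omega$, the operator $D_k$ multiplies each term by
$2\pi i[(S+\xi^T\xi)v]_k$. It suffices to show that
\begin{align}
\xi G^{-1}(S+\xi^T\xi)=0 .
\end{align}
The rows of $\xi$ span an invariant subspace, so $\xi G^{-1}S=K\xi$ for some
matrix $K$. Multiplying by $S^{-1}\xi^T$ gives $\xi G^{-1}\xi^T=-K$, and the two
terms cancel.

\paragraph{Normalization.}
Different pairs $(J,n)$ have different momenta $N^Tc$ along $\re z$, so the
corresponding terms are orthogonal.
The sum over $n$ extends the $u$ integral to $\mathbb R^g$, and
\begin{align}
\|\psi^J\|^2=\det G\,\det(\xi G^{-1}\xi^\dagger)\,
2^{-g/2}(\det\re\hat S)^{-1/2}.
\end{align}
Eq.~\eqref{cancel} turns this into Eq.~\eqref{norm}.
We have found $|\det N|$ independent zero modes, so they form a basis.

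\section{Proof of the bound on the Yukawa couplings}\label{aC}

\begin{proof}[Proof of Eq.~\eqref{bound}]
We use the coordinates \eqref{diag}. Put $|S_a|=\diag(|h_{aj}|)$ and
$\Sigma=\sum_a|S_a|$. Since $\sum_ah_{aj}=0$, we have $\det\Sigma=2^g\Delta$.

Let $\eta_a$ be as in Eq.~\eqref{eta}.
Eq.~\eqref{cayley} remains true when $\xi$ is replaced by $\eta$ and transposes
by Hermitian conjugates. In the present coordinates it reads
\begin{align}
M_a\equiv S_a+2\eta_a^\dagger\eta_a=|S_a|^{1/2}e^{X_a}|S_a|^{1/2},\qquad
X_a=2\,\mathrm{artanh}\,Q_a .
\end{align}
The matrix $X_a$ is an odd function of a block off-diagonal Hermitian matrix.
It is therefore Hermitian with zero diagonal.

Let $X=X_1\oplus X_2\oplus X_3$, and let $U$ be the $3g\times g$ matrix with
blocks $|S_a|^{1/2}\Sigma^{-1/2}$. Then $U^\dagger U=\mathbf 1_g$.
For orthonormal eigenvectors $v_i$ of $U^\dagger e^XU$, Jensen's inequality gives
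\begin{align}
\frac{\det\sum_aM_a}{\det\Sigma}=\prod_i\langle Uv_i,e^XUv_i\rangle
\ge e^{\tr U^\dagger XU}=1 .
\end{align}
The trace vanishes because each $|S_a|\Sigma^{-1}$ is diagonal.

Now stack the $\eta_a$ into a square matrix $\eta$.
From $\sum_aS_a=0$ we have $2\eta^\dagger\eta=\sum_aM_a$, so
$|\det\eta|^2\ge\Delta$.
By Fischer's inequality, the determinant of a positive matrix is at most the
product of the determinants of its diagonal blocks, with equality only if the
matrix is block diagonal. Applied to $\eta G^{-1}\eta^\dagger$, it gives
\begin{align}
Z_1Z_2Z_3\ge\frac{|\det\eta|^2}{\det G}\ge\frac{\Delta}{\det G} .
\end{align}

Suppose that equality holds. Then $\eta G^{-1}\eta^\dagger$ is block diagonal.
In a $G$-orthonormal frame, the negative eigenspaces of the three Hermitian flux
matrices thus form an orthogonal decomposition of $\mathbb C^g$.
For $a\ne b$, the $(a,b)$ blocks of $H_a$ and $H_b$ vanish, and so does that of
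the third form by Eq.~\eqref{triple}.
By the uniqueness in (i), these eigenspaces are the $V_a$.
Conversely, if the $V_a$ are $G$-orthogonal, then
$Z_a=|\det(S_a|_{V_a})|/\det(G|_{V_a})$, and equality holds.
\end{proof}

\section{Non-vanishing of the Yukawa couplings in $T^6/\Z_7$}\label{aD}

We combine the usual proof of the theta addition formula with a trace
calculation in a finite Weil representation (cf.\ Ref.~\cite{Gerardin}).
Let $\nu_a=3\varepsilon_a$ be a model of Table \ref{t7}, with $s_a=k_a=0$.
The unit
$\varepsilon_0=\varepsilon_1t(1+t)
=-\varepsilon_1\varepsilon_2\varepsilon_3/\varepsilon_1^2$
is totally positive.
For $a=0,\dots,3$, let $\mathcal H_a$ be the $27$-dimensional Dolbeault
cohomology of the flux $3\varepsilon_a$ with SS phase $\chi_0$.

\paragraph{Reduction to a trace.}
Since $1+t$ is a unit, $(z,z')\mapsto(z+tz',z-z')$ is an automorphism of
$T^6\times T^6$. It pulls the fluxes $(3\varepsilon_1,3\varepsilon_2)$ back to
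$(-3\varepsilon_3,3\varepsilon_0)$ with no cross term, and it respects $\chi_0$
by uniqueness. The K\"unneth formula and Serre duality give
\begin{align}
\mathcal H_1\otimes\mathcal H_2\simeq\mathcal H_3^*\otimes\mathcal H_0 .
\end{align}
The product of two modes is the restriction to $z'=0$.
It is therefore $1\otimes\mathrm{ev}$, where $\mathrm{ev}$ evaluates a
holomorphic section at the origin.
We have $\mathrm{ev}\ne0$, because the cube of an ample line bundle on a torus
has no base points \cite{BL}.

Let $U(c)$ be the pullback by $z\mapsto cz$, for $c=\pm\zeta^j$.
Let $\Pi_1$ and $\Pi_2$ be the averages of $U(\zeta^j)$ on $\mathcal H_1$ and
$\mathcal H_2$, and let $\Pi_0$ be the average of all fourteen $U(c)$ on
$\mathcal H_0$. Then $\mathrm{ev}\,\Pi_0=\mathrm{ev}$.
Let $\mathcal R$ be the partial trace of $\Pi_1\otimes\Pi_2$ over
$\mathcal H_3^*$.
If all couplings of invariant modes vanished, we would have
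$(1\otimes\mathrm{ev})(\Pi_1\otimes\Pi_2)=0$, and so
$\mathrm{ev}\,\mathcal R=0$. It is therefore enough to show that
\begin{align}\label{goal}
\Pi_0\mathcal R=\rho\,\Pi_0,\qquad\rho\ne0 .
\end{align}

\paragraph{Magnetic translations.}
We have $\Lambda/3\Lambda=\F_{729}$, and the subfield fixed by conjugation is
$\F_{27}$. For $v\in\Lambda$ and $w=2v/3$, define
\begin{align}
T(v)\psi(z)=e^{-\pi H(z,w)-\frac\pi2H(w,w)}\psi(z+w).
\end{align}
This operator depends only on $v$ modulo $3$.
With $\omega=e^{2\pi i/3}$, it satisfies
$T(v)T(v')=\omega^{E_\varepsilon(v,v')}T(v+v')$ and $T(v)U(c)=U(c)T(cv)$.
The $T(v)$ form a basis of the operators on each $\mathcal H_a$, with
$\tr T(v)T(-v')=27\delta_{v,v'}$.

For $c\ne1$, conjugating $U(c)$ by $T(v/(1-c))$ gives
\begin{align}\label{symbol}
\tr U(c)T(v)=\tr U(c)\cdot\mathbf e(\varepsilon x_c\,v\bar v),\qquad
x_c=\frac{1+c}{1-c},\qquad
\mathbf e(x)=\omega^{\mathrm{Tr}_{\F_{27}/\F_3}(x/\mathfrak d)} .
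\end{align}
Note that $x_{1/c}=\bar x_c=-x_c$.
For $j\ne0$, Eq.~\eqref{Z7} gives $\tr U(\zeta^j)=-1$.
On $\mathcal H_0$ we have $\tr U(-\zeta^j)=1$ for $j\ne0$, because the origin is
the only fixed point and $\det(1+\gamma^j)=1$.
Eq.~\eqref{symbol} and $U(-1)^2=1$ give $\tr U(-1)=\pm1$.
Since $\tr\Pi_0=(27\pm1)/14$ is an integer, the sign is plus.
So $\Pi_0$ has rank two, and the even and odd parts of $\mathcal H_0$ have
dimensions $14$ and $13$.

\paragraph{$\Pi_0\mathcal R$ is a multiple of $\Pi_0$.}
By construction,
\begin{align}
\tr\mathcal RT(v)=\tr\Pi_1T(tv)\cdot\tr\Pi_2T(-v).
\end{align}
By Eq.~\eqref{symbol}, this is an even function of $v\bar v$.
The same holds for $\tr\Pi_0T(v)$ and $\tr U(-1)T(v)$.
Hence $\mathcal R$ commutes with $\Pi_0$.
Choose $\mathrm i,\mathrm j\in\F_{729}$ with
$\mathrm i^2=\mathrm j\bar{\mathrm j}=-1$.
The maps $v\mapsto\mathrm iv$ and $v\mapsto\mathrm j\bar v$ preserve
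$E_\varepsilon$, and they preserve $v\bar v$ up to sign.
They act on the $T(v)$ as conjugation by operators $O_1$ and $O_2$, which
therefore commute with $\mathcal R$, $\Pi_0$ and $U(-1)$.

The two maps anticommute, so $O_1O_2O_1^{-1}O_2^{-1}=\sigma U(-1)$ for a number
$\sigma$. Determinants on the even and odd parts give
$\sigma^{14}=(-\sigma)^{13}=1$, so $\sigma=-1$.
Thus $O_1$ and $O_2$ anticommute on the two-dimensional image of $\Pi_0$, and
they act irreducibly there. Schur's lemma gives $\Pi_0\mathcal R=\rho\Pi_0$.

\paragraph{The multiple is not zero.}
We have $2\rho=\frac1{27}\sum_v\tr\mathcal RT(v)\,\tr\Pi_0T(-v)$.
The term $v=0$ equals $3\cdot3\cdot2$, and $v\bar v$ takes each nonzero value in
$\F_{27}$ exactly $28$ times.
Let $a,b$ run over the six nontrivial seventh roots of unity, and $c$ over the
thirteen values $\pm\zeta^j\ne1$. Define
\begin{align}
n=\sum_{tx_a+x_b+(1+t)x_c=0}\tr U(c),
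\end{align}
where the equation holds in $\F_{729}$.
Using Eq.~\eqref{symbol} and $\sum_{c\ne1}\tr U(c)=1$, we get
\begin{align}
2\rho=\frac1{27}\Big[18+\frac{28}{7\cdot7\cdot14}(27n-36)\Big],\qquad
\text{that is,}\qquad\rho=\frac{15+n}{49} .
\end{align}
The map $(a,b,c)\mapsto(1/a,1/b,1/c)$ pairs the solutions without fixed points,
and it preserves $\tr U(c)$. So $n$ is even and $\rho\ne0$.
This proves Eq.~\eqref{goal}.

\section{Traces in $T^6/\Z_{12}$}\label{aE}

The vectors $e_1,Be_1,B^2e_1$ are a basis of $\Z^3$, so
\begin{align}
\Lambda\simeq\Z[\gamma]=\Z[X]/\big((X^2+X+1)(X^4-X^2+1)\big).
\end{align}
Let $E^0$ be the unimodular form of the flux $N=\mathbf 1_3$.
Any invariant flux is $E^0(v,Nv')$, where $N$ is an endomorphism of $\Lambda$
that commutes with $\gamma$ and is self-adjoint for $E^0$.
It is thus an element of $\Z[\gamma]$ fixed by $\gamma\mapsto\gamma^{-1}$.
These elements form $\Z[B]$, which is the set of matrices in Eq.~\eqref{N12}.
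We have $\mathcal L_0=\mu D$.
The components of the fixed set of $\gamma^j$ correspond to the torsion of
$\Lambda/(\gamma^j-1)\Lambda$.

\paragraph{Fixed tori.}
The twists $\gamma^{\pm3}$ fix one torus, spanned by $e_1-e_2$ and
$\gamma(e_1-e_2)$. The flux number through it is $2\mu$ and the normal
determinant is $2$, so $\mathcal L_{\pm3}=\mu$.

The twist $\gamma^6$ fixes this torus and three parallel ones, which $\gamma$
permutes. These three have a common phase $w=\pm1$, so
$\mathcal L_6=\mu(1+3w)/2$.
The sign $w$ is multiplicative under products of wave functions, and hence does
not depend on $s\in\Z_3$.
The number $(\mathcal L_0-\mathcal L_6)/4$ is an integer, because it is the index
for the eigenvalue $i$ of $(\gamma^3)^*$.
For odd $\mu$ we have $D\equiv3$ modulo $4$, which forces $w=-1$.
The fluxes with odd $\mu$ generate $\Z[B]$, so $w=(-1)^\mu$ in general.
The terms $j=0,3,6,9$ of Eq.~\eqref{Ik} now add up to $\mu a_k/3$.

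\paragraph{Fixed points.}
The twists $\gamma,\gamma^7,\gamma^{10}$ fix the three points of section
\ref{s51}. Their determinants $\det(1-\gamma^j)$ are $i\sqrt3$, $i\sqrt3$ and
$-i\sqrt3$. Hence
\begin{align}
\mathcal L_1=\mathcal L_7=-\mathcal L_{10}=\phi
\equiv\frac1{i\sqrt3}\sum_{r\in\Z_3}\omega^{Ar^2+sr}.
\end{align}

The twist $\gamma^4=\bar\omega\mathbf 1_3$ has determinant
$\det(1-\gamma^4)=3i\sqrt3$. Its fixed points $(\gamma^4-1)^{-1}\ell$ are
labelled by $\ell\in\Lambda/(\gamma^4-1)\Lambda=\F_3\oplus\F_9$.
On the two summands, $\gamma$ acts as $1$ and $\sqrt{-1}$, and $N$ acts as $-\mu$
and $l$.
The phases are cube roots of unity, so they equal their fourth powers
$\chi(\ell)^4\omega^{2\mathsf b(\ell,N\ell)}$, where
$\mathsf b(\ell,\ell')=E^0((\gamma^{-4}-1)\ell,\ell')$.

Modulo $3$, the form $\mathsf b$ is symmetric and $\gamma$-invariant, and it is
nondegenerate because $E^0$ is unimodular.
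The two summands are therefore orthogonal, and $\mathsf b(\ell,\ell)$ on $\F_9$
is plus or minus the norm. The character $\chi^4$ is trivial on $\F_9$.
The sum over $\F_9$ is thus $9$ if $3\mid l$, and $1+4\omega+4\bar\omega=-3$
otherwise. The sum over $\F_3$ is $i\sqrt3\,\phi$, and $A=0$ holds exactly when
$3\mid\mu$. Consequently $\mathcal L_4=3\phi$ for $3\mid D$, and
$\mathcal L_4=-\phi$ otherwise.

Together with their complex conjugates, the terms $j=1,4,7,10$ contribute
$\frac23b_k\re(\phi\,\omega^{-k})$ to $I_k$.
For $A=0$ we have $\phi=-i\sqrt3\,\delta_{s,0}$.
For $A\ne0$ we have $\phi=\leg A3\omega^{-As^2}$, and the integrality of $I_k$
together with $4a_k\equiv b_k$ gives $A\equiv\mu$ modulo $3$.
This proves Eq.~\eqref{Z12}.

\end{document}
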